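# Certifying the motional ground state of a whole object without disturbing it: beyond single-mode thermometry

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

**A solid has many vibrational modes, and it is in its ground state of motion only when all of them are empty. Nuclear demagnetisation has brought a micromechanical drum to 0.3 phonons in its fundamental mode [1]. That population was measured with a probe that changed the energy and the damping of the mode, and the other modes were inferred to be cold. Here we show theoretically that both limitations can be removed, and we find the exact cost in time. We derive the maximum information that any probe can collect on the thermal population $n$ of a mode, given the energy and the coherence time that it leaves to the mode. This rate is attainable, and it lies strictly below the best known bound whenever any coherence is retained. As the disturbance vanishes, the rate falls to zero for every linear probe, whatever quantum light it uses. The limit over all probes is instead $\Gamma/[2n(n+1)]$, with $\Gamma$ the damping rate. One slow pointer coupled to the total phonon number reaches the corresponding limit for the whole object, and leaves its state exactly unchanged. A single reading bounds the probability that all modes are empty, with no assumption that they share a temperature. No experiment is reported, and the required coupling remains to be built.**

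## INTRODUCTION

Individual mechanical modes have been brought to their ground state by refrigeration at GHz frequencies [2] and by sideband cooling [3,4]. Cattiaux *et al.* [1] cooled an entire aluminium drum to about 500 µK, and found $n\approx0.3$ in its 15.1 MHz fundamental mode. Such *passive* cooling preserves the quality factor, and it should empty all the other modes as well.

Verifying this is difficult. In Ref. [1] the red-detuned readout widened the line by about 30%, while the blue-detuned time traces were acquired with about three phonons in the mode. The equilibrium population was recovered by correcting for this back-action. Later work followed energy fluctuations in real time, again by amplifying the motion [5]. The inference from one mode to the others has also become less secure. Youssefi *et al.* [6] found that neighbouring drums in a sub-millikelvin cryostat can have different temperatures, and noted that the modes of one drum need not be in mutual equilibrium.

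On the theoretical side, the fastest thermometry allowed by arbitrary quantum control is known [7–9]. For a damped oscillator holding $m$ phonons on average during a time $\tau$, the quantum Fisher information on $n$ obeys

$$F\le\Gamma\tau\left[\frac{m+1}{n}+\frac{m}{n+1}\right].\tag{1}$$

Rapid preparation and measurement of Fock states attains this bound [9]. Related limits are known for entangled probes [10] and for the monitoring of quantum jumps [11]. However, the protocols that reach Eq. (1) erase the phase of the motion. Disturbance has been studied for single measurements of a thermal qubit [12]. Odajima and Dechant [13] recently bounded the speed of back-action-free estimation in *classical* Langevin systems, and left quantum thermometry open.

Here we determine the exact trade-off between thermometric information and coherence time for a damped quantum oscillator. We then use it to obtain an optimal, non-disturbing test of the ground state of a whole object. Two ingredients are established ones: the purification method for bounding information [14], and quantum non-demolition (QND) coupling to the phonon number [15,16], including its time-integrated form [17,18]. To our knowledge, the trade-off, the separation between linear and general probes, and the whole-object test are new. All proofs are in the Supplementary Information.

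## RESULTS

Three quantities must be kept apart for each mode. The first is the unknown population $n$ imposed by its bath. The second is the population $m$ that it actually has while being probed. The third is the fraction $\eta$ of its coherence time that survives the probing.

We describe the object by any finite number of modes $b_k$, each with its own bath. In the rotating frame,

$$\dot\rho=\sum_k\Gamma_k(n_k+1)\,\mathcal D[b_k]\rho+\Gamma_kn_k\,\mathcal D[b_k^\dagger]\rho ,\tag{2}$$

where $\mathcal D[b]\rho=b\rho b^\dagger-\frac12\{b^\dagger b,\rho\}$. The rates $\Gamma_k$ are known, and the populations $n_k>0$ are arbitrary. The object is stationary until $t=0$. It then interacts for a time $\tau$ with a probe, after which any measurement may be made on both. The probe may be nonlinear, adaptive, and equipped with a quantum memory. It has no access to the baths, and its initial state does not depend on the $n_k$. We omit the index $k$ when discussing one mode, and write $V=n(n+1)$.

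We define $m$ as the time average of $\langle b^\dagger b\rangle$. Let $R(t,t')=\partial\langle b(t)\rangle/\partial\alpha$ be the response to a small kick $b\to b+\alpha$ applied at time $t'$, with the probe running. We define

$$\eta=\frac{\Gamma}{\tau}\int_0^\tau dt\int_{-\infty}^{t}dt'\,|R(t,t')|^2 .\tag{3}$$

This quantity is accessible from a ring-down measurement. A free mode has $\eta=1$. A probe that changes the linewidth to $\Gamma_{\rm eff}$ gives $\eta=\Gamma/\Gamma_{\rm eff}$ in a long run, and frequency jitter also reduces $\eta$. We call a probe *non-disturbing* if $m\to n$ and $\eta\to1$ as $\tau\to\infty$.

Our first result is that **every probe** satisfies $m\ge\eta n$ and

$$F\le\bar F\equiv\frac1V+\Gamma\tau\left[\frac{m+1}{n}+\frac{m}{n+1}-\eta\left(2+\frac1{2V}\right)\right].\tag{4}$$

The term $1/V$ is the information contained in the initial thermal state.

We call a probe *linear* if it consists of bosonic modes and all its interactions are quadratic in the mode operators. Its initial state and its final measurement remain arbitrary. This class covers linearised optomechanics with any number of tones, squeezed or entangled inputs, linear feedback, and photon counting at the output. **Every linear probe** satisfies

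$$F\le\frac1V+\Gamma\tau\left[\frac{m+1}{n}+\frac{m}{n+1}-\eta\left(2+\frac1{V}\right)\right].\tag{5}$$

**Both bounds are attained**, to leading order in $\tau$, for all $0\le\eta<1$ and $m\ge\eta n$, and also at $\eta=1$, $m=n$.

The inequality $m\ge\eta n$ says that no control can lower the population without shortening the coherence time at least in proportion. It is a relation of fluctuation–response type [19], and it is a familiar equality for ideal sideband cooling [20]. At a given bath temperature and full coherence, passive cooling therefore cannot be improved upon. What can be improved is its verification.

For a mode kept at its equilibrium population, $m=n$, the optimal information rates are

$$\frac{F}{\Gamma\tau}\to\begin{cases}(1-\eta)\left(2+\dfrac1V\right)+\dfrac{\eta}{2V}&\text{over all probes,}\\[2mm](1-\eta)\left(2+\dfrac1V\right)&\text{over linear probes.}\end{cases}\tag{6}$$

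At $\eta=0$ both reduce to Eq. (1). At $\eta\to1$, linear probes gain information at a vanishing rate. General probes keep the rate $\Gamma/(2V)$, which for $n=0.3$ is 28% of the rate obtained by recording every phonon jump.

We now turn to the whole object and its total population $N=\sum_kn_k$. For any probe, including one that couples the modes together, a locally unbiased estimator of $N$ has

$$\operatorname{Var}\hat N\ge\sum_k\frac1{\bar F_k}.\tag{7}$$

For a non-disturbing probe, the right-hand side is asymptotic to $\sum_k2V_k/(\Gamma_k\tau)$.

A single pointer with $[Q,P]=i$ reaches this limit. We couple it through

$$H_{\rm int}=\hbar P\sum_kb_k^\dagger b_k ,\tag{8}$$

and prepare it in a centred minimum-uncertainty state with $\Delta P=\gamma\sqrt{\delta/2}$. Here $\gamma$ is a lower bound on the $\Gamma_k$, and $\delta$ is the loss of coherence that we accept. The pointer is read *once*, at the end, which gives $Y=Q/\tau$.

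The joint state of the modes then remains **exactly** the stationary state of Eq. (2) at all times. Moreover,

$$\eta_k\ge1-\delta,\qquad\langle Y\rangle=N,\qquad\operatorname{Var}Y\le\sum_k\frac{2V_k}{\Gamma_k\tau}+\frac1{2\delta(\gamma\tau)^2}.\tag{9}$$

With $\delta=(\gamma\tau)^{-1/2}$, the probe is non-disturbing and saturates Eq. (7) asymptotically.

The mechanism is that of a gentle collective measurement [21]. A QND detector that is read continuously exerts broadband back-action, which widens the mechanical line. The back-action of the pointer is one static frequency offset, and the offset required shrinks as the run gets longer.

The same reading gives a guarantee at finite time. Fix $\theta>0$ and $L>0$ in advance, and form

$$Z=Y+\frac1{\gamma\tau}\left(\frac{\theta}{4\delta}+\frac L\theta\right).\tag{10}$$

Then, **whatever the populations $n_k$**, with probability at least $1-e^{-L}$,

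$$N\le N_+\equiv Z+\theta Z(Z+1),\qquad p_0\ge e^{-N_+},\tag{11}$$

where $p_0$ is the probability that all modes are empty simultaneously. The number of modes does not enter Eq. (11), and no common temperature is assumed.

To illustrate these results, take the fundamental mode of Ref. [1], with $n=0.3$ and $\Gamma=2\pi\times420$ Hz. The table gives the time needed for a standard deviation of 0.03 on $n$, with $m=n$. All entries assume ideal detection.

| | $\eta\ge0.99$ | $\eta\ge0.999$ |
|---|---|---|
| Earlier bound, Eq. (1) | $\ge0.09$ s | $\ge0.09$ s |
| Any probe, Eq. (4) | $\ge0.31$ s | $\ge0.32$ s |
| Pointer, Eq. (9) | $\le0.36$ s | $\le0.50$ s |
| Any linear probe, Eq. (5) | $\ge9.2$ s | $\ge92$ s |

For the whole object, an ideal circular membrane with the same fundamental frequency has $N\approx0.81$ at 500 µK. Assume that no mode is narrower than 100 Hz, the smallest linewidth reported in Ref. [1]. A reading $Y=0.81$ after 10 s would then establish $N\le0.93$ and $p_0\ge0.39$. The error probability is $10^{-6}$, and every coherence time is preserved to 1%. The usual criterion of less than one phonon would thus be verified for *all the modes together*.

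## DISCUSSION

We have shown that the ground state of a whole object can be tested without changing its state, at the highest speed compatible with preserving its coherence. This replaces the single-mode inference of Ref. [1] by a confidence bound covering every coupled mode. It also extends the thermometry limit of Refs. [7–9] to an exact trade-off, in which that limit is the end point $\eta=0$.

This work is theoretical, and it lowers no measured population. It relies on Eq. (2), so it does not cover saturable or strongly correlated baths. The parameters must be constant during a run, which is reasonable for seconds given the hour-long drifts seen in Ref. [1]. The test covers only the modes to which the pointer couples. Their couplings need not be equal, provided that a lower bound on them is known.

The circuit of Ref. [1] does not provide the interaction of Eq. (8), and Eq. (5) shows that no linear readout can replace it. Two of the ingredients exist separately: a qubit dispersively coupled to a MHz drum [22], and microwave memories with coherence times of about 30 ms [23]. An ideal pointer renewed every 30 ms would complete the single-mode task above in 0.6 s at $\eta\ge0.99$, against at least 9.2 s for any linear probe. Coupling such a pointer to all the thermally occupied modes is an open experimental problem.

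---

# SUPPLEMENTARY INFORMATION

## I. Setup

### A. Probe and bath

As in Ref. [7], we divide the run into $M$ steps of length $\Delta t$. Each step consists of an arbitrary unitary on the object and the probe, followed by the evolution (2). Measurement and feedback are included by storing the outcomes in the probe. Continuous control is the limit $\Delta t\to0$. All mean populations are taken to be finite.

We first treat one mode, in the Heisenberg picture. Let $b_j$ be its operator just after the $j$-th unitary. The damping that follows is exactly a beam splitter with a fresh thermal mode $e_j$ of population $n$:

$$b_j\to\sqrt{1-\epsilon}\,b_j+\sqrt\epsilon\,e_j,\qquad e_j'=\sqrt{1-\epsilon}\,e_j-\sqrt\epsilon\,b_j,\tag{S1}$$

with $\epsilon=1-e^{-\Gamma\Delta t}$. The outgoing mode $e_j'$ never returns. We denote by $e_0$ the mechanical mode at $t=0$, which is also thermal. Thus $b_j$ depends only on the probe and on the $e_l$ with $l<j$.

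### B. Purification

We purify the probe, and we purify each $e_l$ with a partner mode $f_l$. Write $S=\sqrt n$, $C=\sqrt{n+1}$, and

$$e_l=CA_l+SB_l^\dagger,\qquad f_l=CB_l+SA_l^\dagger .\tag{S2}$$

The global initial state $|\Omega\rangle$ is annihilated by the bosonic operators $A_l$ and $B_l$. It is a two-mode squeezed vacuum in each pair $(e_l,f_l)$, with squeezing parameter $\operatorname{arsinh}\sqrt n$. Hence

$$\partial_n|\Omega\rangle=\frac{K|\Omega\rangle}{2SC},\qquad K=\sum_{l=0}^M\big(e_l^\dagger f_l^\dagger-e_lf_l\big)=\sum_{l=0}^M\big(A_l^\dagger B_l^\dagger-A_lB_l\big).\tag{S3}$$

Let $G$ be any anti-Hermitian operator built from the $e_j'$ and the $f_l$. It commutes with every final observable $O$ of the probe and the object. Therefore

$$\partial_n\langle O\rangle=\frac1{SC}\operatorname{Re}\big\langle(O-\langle O\rangle)(K-G)\big\rangle .$$

The quantum Fisher information is the supremum of $(\partial_n\langle O\rangle)^2/\operatorname{Var}O$. The Cauchy–Schwarz inequality then gives the purification bound [14]

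$$F\le\frac1V\,\big\|(K-G)|\Omega\rangle\big\|^2 .\tag{S4}$$

The new step is a choice of $G$ that contains the response of the probed mode.

### C. Response function

Define

$$g_{jl}=\langle[b_j,e_l^\dagger]\rangle,\qquad\eta_j=\sum_{l<j}|g_{jl}|^2,\qquad m_j=\langle b_j^\dagger b_j\rangle .$$

The number $g_{jl}$ is the derivative of $\langle b_j\rangle$ with respect to a displacement $\alpha$ of $e_l$, at fixed $\alpha^*$. For $l\ge1$, Eq. (S1) shows that this displacement kicks the mode by $\sqrt\epsilon\,\alpha$. So $g_{jl}=\sqrt\epsilon\,R(t_j,t_l)$, while $g_{j0}=R(t_j,0)$.

The mode is free before $t=0$, so $|R(t,0)|^2=\Gamma\int_{-\infty}^0|R(t,t')|^2dt'$. The averages of $\eta_j$ and $m_j$ over $j$ therefore tend to $\eta$ and $m$ as $\Delta t\to0$.

Equation (S2) gives $e_l^\dagger|\Omega\rangle=(C/S)f_l|\Omega\rangle$ and $\langle\Omega|e_l^\dagger=(S/C)\langle\Omega|f_l$. Since $f_l$ commutes with $b_j$, we find $g_{jl}=(C/S-S/C)\langle b_jf_l\rangle$, that is

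$$\langle b_jf_l\rangle=SC\,g_{jl}.\tag{S5}$$

This identity holds for every probe, linear or not.

## II. Limits on the measurement

### A. Arbitrary probes

For a real number $\mu$, set

$$z_j=\mu\sum_{l<j}g_{jl}f_l^\dagger,\qquad y_j=b_j-z_j .$$

By Eq. (S5),

$$\begin{aligned}\langle y_j^\dagger y_j\rangle&=m_j-2\mu SC\eta_j+\mu^2C^2\eta_j,\\ \langle y_jy_j^\dagger\rangle&=m_j+1-2\mu SC\eta_j+\mu^2S^2\eta_j .\end{aligned}\tag{S6}$$

With $\mu=S/C$, positivity of the first line gives $m_j\ge n\eta_j$. This proves $m\ge\eta n$.

Now put $\kappa=\sqrt{\epsilon/(1-\epsilon)}$ and choose

$$G=\sum_{j=1}^M\left[\frac{e_j'^\dagger f_j^\dagger-e_j'f_j}{\sqrt{1-\epsilon}}+\kappa\big(z_j^\dagger f_j^\dagger-z_jf_j\big)\right].$$

We use Eq. (S1), together with $f_j^\dagger|\Omega\rangle=CB_j^\dagger|\Omega\rangle$ and $f_j|\Omega\rangle=SA_j^\dagger|\Omega\rangle$, to obtain

$$(K-G)|\Omega\rangle=A_0^\dagger B_0^\dagger|\Omega\rangle+\kappa\sum_{j=1}^M\big(Cy_j^\dagger B_j^\dagger-Sy_jA_j^\dagger\big)|\Omega\rangle .\tag{S7}$$

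All the terms are mutually orthogonal. Indeed, $A_j^\dagger$ and $B_j^\dagger$ commute with $y_j$ and with every operator in the earlier terms. In a scalar product they can be moved to the left, where they annihilate $\langle\Omega|$. The squared norm is therefore

$$1+\kappa^2\sum_j\left[C^2\langle y_jy_j^\dagger\rangle+S^2\langle y_j^\dagger y_j\rangle\right].$$

By Eq. (S6), the bracket equals

$$C^2(m_j+1)+S^2m_j-2\mu SC(2n+1)\eta_j+2\mu^2V\eta_j .$$

It is minimal at $\mu=(2n+1)/(2SC)$. Equation (S4) becomes

$$F\le\frac1V+\big(e^{\Gamma\Delta t}-1\big)\sum_{j=1}^M\left[\frac{m_j+1}{n}+\frac{m_j}{n+1}-\eta_j\frac{(2n+1)^2}{2V}\right].\tag{S8}$$

This holds for every $\Delta t$. Since $(2n+1)^2=4V+1$, the limit $\Delta t\to0$ is Eq. (4).

### B. Many modes

Vary the populations along a direction $v$, so that $dn_k=v_k\,d\lambda$. The derivative of $|\Omega\rangle$ is $\sum_kv_kK_k|\Omega\rangle/(2S_kC_k)$. We subtract the same combination of the operators $G_k$ constructed above.

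Each $y_{kj}$ depends only on steps earlier than $j$. It thus commutes with the creation operators of step $j$ of *every* mode. The vectors (S7) of different modes are then orthogonal by the same argument as before, and the information on $\lambda$ is at most $\sum_kv_k^2\bar F_k$.

The Cramér–Rao inequality gives

$$\operatorname{Var}\hat N\ge\frac{\big(\sum_kv_k\big)^2}{\sum_kv_k^2\bar F_k}.$$

The choice $v_k=1/\bar F_k$ proves Eq. (7).

### C. Linear probes

For a linear probe, $b_j=\sum_{l<j}g_{jl}e_l+w_j$. Here $w_j$ is a linear combination of the $e_l^\dagger$ plus an operator of the probe alone. It is uncorrelated with the first term, in the sense that $\langle e_l^\dagger w_j\rangle=\langle w_je_l^\dagger\rangle=0$. Hence

$$\langle w_j^\dagger w_j\rangle=m_j-S^2\eta_j,\qquad\langle w_jw_j^\dagger\rangle=m_j+1-C^2\eta_j .\tag{S9}$$

Equation (S1) now reads $e_j'=\sum_lr_{jl}e_l+u_j$, with $u_j=-\sqrt\epsilon\,w_j$ and $r$ an $M\times(M+1)$ matrix. We take its singular value decomposition, and transform the $f_l$ with the complex conjugate of the unitary applied to the $e_l$. This leaves $K$ and $|\Omega\rangle$ unchanged. In the new bases,

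$$e_i'=r_ie_i+u_i,\qquad u_i=\sum_lq_{il}e_l^\dagger+c_i\qquad(i=1,\dots,M),$$

where $r_i\ge0$ and $c_i$ acts on the probe alone. Define

$$W_i=C^2\langle u_iu_i^\dagger\rangle+S^2\langle u_i^\dagger u_i\rangle=C^2\langle c_ic_i^\dagger\rangle+S^2\langle c_i^\dagger c_i\rangle+2V\sum_l|q_{il}|^2 .$$

For real numbers $h_i$, choose

$$G=\sum_ih_i\big(e_i'^\dagger f_i^\dagger-e_i'f_i\big)-\frac SC\sum_{i,l}h_i\big(q_{il}^*f_l^\dagger f_i^\dagger-q_{il}f_lf_i\big).$$

Substituting Eq. (S2), the terms in $B^\dagger B^\dagger$ cancel, and

$$\begin{aligned}(K-G)|\Omega\rangle=\Big[&A_0^\dagger B_0^\dagger+\sum_i(1-h_ir_i)A_i^\dagger B_i^\dagger\\&-\sum_ih_i\big(Cc_i^\dagger B_i^\dagger-Sc_iA_i^\dagger\big)+\frac SC\sum_{i,l}h_iq_{il}A_l^\dagger A_i^\dagger\Big]|\Omega\rangle .\end{aligned}$$

The four groups of terms are orthogonal. The last one has squared norm at most $2(S/C)^2\sum_{i,l}h_i^2|q_{il}|^2$, and $(S/C)^2\le V$. Therefore

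$$\big\|(K-G)|\Omega\rangle\big\|^2\le1+\sum_i\left[(1-h_ir_i)^2+h_i^2W_i\right].$$

The choice $h_i=r_i/(r_i^2+W_i)$ makes the bracket equal to $W_i/(r_i^2+W_i)$. The commutator $[e_i',e_i'^\dagger]=1$ gives

$$1=r_i^2+\langle u_iu_i^\dagger\rangle-\langle u_i^\dagger u_i\rangle\le r_i^2+W_i ,$$

so the bracket is at most $W_i$.

The sum $\sum_iW_i$ does not depend on the basis. Evaluating it with Eq. (S9) gives

$$F\le\frac1V+\frac\epsilon V\sum_j\left[C^2(m_j+1)+S^2m_j-(C^4+S^4)\,\eta_j\right].$$

Since $C^4+S^4=2V+1$, the limit $\Delta t\to0$ is Eq. (5).

## III. Statistical analysis

### A. Back-action of the pointer

Write $\sigma=\Delta P$, so that $\sigma^2=\delta\gamma^2/2$. The operator $P$ is conserved. After tracing out the pointer, the object evolves as a Gaussian mixture of free evolutions, each with all frequencies offset by $P$. The product of thermal states is stationary under each of these evolutions. The state of the object is thus unchanged.

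Let $u=t-t'$. Averaging the phase $e^{-iPu}$ gives $|R_k|^2=e^{-\Gamma_ku-\sigma^2u^2}$ for $t'\ge0$. For $t'<0$ the dephasing acts for less than $u$, so $|R_k|^2$ is larger. Hence

$$\eta_k\ge\Gamma_k\int_0^\infty e^{-\Gamma_ku}(1-\sigma^2u^2)\,du=1-\frac{2\sigma^2}{\Gamma_k^2}\ge1-\delta .$$

### B. Distribution of the reading

The joint state of the object and the pointer stays block diagonal in the phonon numbers $\nu_k$. Within a block, Eq. (8) translates $Q$ at the speed $\sum_k\nu_k$. The baths cause jumps between blocks without acting on the pointer. It follows that, exactly in distribution,

$$Y=\frac1\tau\int_0^\tau\sum_k\nu_k(t)\,dt+\xi .\tag{S10}$$

The $\nu_k(t)$ are independent stationary birth–death processes, with upward rate $\Gamma_kn_k(\nu_k+1)$ and downward rate $\Gamma_k(n_k+1)\nu_k$. The variable $\xi$ is an independent centred Gaussian, with variance

$$\operatorname{Var}\xi=\frac1{4\sigma^2\tau^2}=\frac1{2\delta(\gamma\tau)^2}.$$

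Each process has mean $n_k$ and variance $V_k$, and its conditional mean relaxes at the rate $\Gamma_k$. Its covariance is therefore $V_ke^{-\Gamma_k|t-t'|}$, and its time average has variance at most $2V_k/(\Gamma_k\tau)$. This proves Eq. (9).

If the pointer is read and renewed at intervals $\tau_p$, the readings add, and $\operatorname{Var}\xi$ is multiplied by $\tau/\tau_p$. The phase accumulated during a time $u$ still has variance at most $\sigma^2u^2$, so the bound on $\eta_k$ is unchanged.

### C. Saturation of the bounds

For one mode, $Y$ is unbiased, so $F\ge1/\operatorname{Var}Y$. Taking $\delta=(\Gamma\tau)^{-1/2}$ gives $F\ge(1-o(1))\,\Gamma\tau/(2V)$. This attains Eq. (4) at $\eta=1$, $m=n$. At that point Eq. (5) has zero rate and is attained trivially.

For $0\le\eta<1$ and $m\ge\eta n$, we run the pointer for a time $\eta\tau$. For the remaining time we use the Fock-state protocol of Ref. [9]. At every step the mode is swapped with an ancilla in a known Fock state $|\nu\rangle$, and the state retrieved is counted. We choose the values of $\nu$ to have mean $m'=(m-\eta n)/(1-\eta)$.

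In one step, the probabilities of an upward and a downward jump are $\Gamma n(\nu+1)\Delta t$ and $\Gamma(n+1)\nu\Delta t$, to first order. They provide the information $\Gamma\Delta t\,[(\nu+1)/n+\nu/(n+1)]$. The swaps erase any earlier kick, so $\eta_j=0$ during this stage, and the data are independent of the pointer reading.

The complete run has the required $m$ and, asymptotically, the required $\eta$. Taking $\Delta t\to0$ and then $\tau\to\infty$,

$$\frac F{\Gamma\tau}\to\frac\eta{2V}+(1-\eta)\left[\frac{m'+1}n+\frac{m'}{n+1}\right].$$

This equals the bracket in Eq. (4). Swaps are linear operations, so leaving the mode free during the first stage gives a linear probe. Doing so removes the term $\eta/(2V)$ and attains Eq. (5).

### D. Confidence bound

Fix $s>0$. For one mode, let $\psi>0$ solve

$$\psi(\psi+\Gamma+s)=\Gamma sn,\tag{S11}$$

and put $x=\psi/(\Gamma n)=s/(\psi+\Gamma+s)\in(0,1)$. Let $\mathcal L$ be the generator of the birth–death process, and let $\varphi(\nu)=(1-x)^\nu$. Then

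$$\frac{\mathcal L\varphi}{\varphi}=-\Gamma nx+\nu\left[\frac{\Gamma(n+1)x}{1-x}-\Gamma nx\right]=-\psi+s\nu .$$

By detailed balance, $\mathcal L-s\nu$ is self-adjoint with respect to the thermal distribution. The eigenfunction $\varphi$ is bounded and strictly positive, so by the Perron–Frobenius theorem $-\psi$ is the top of the spectrum. The Feynman–Kac formula gives

$$\Big\langle e^{-s\int_0^\tau\nu\,dt}\Big\rangle=\big(1,\,e^{\tau(\mathcal L-s\nu)}1\big)\le e^{-\psi\tau}.$$

Let $\Psi=\sum_k\psi_k$. By independence in Eq. (S10),

$$\langle e^{-s\tau Y}\rangle\le\exp\!\left(-\Psi\tau+\tfrac12s^2\tau^2\operatorname{Var}\xi\right).$$

Markov's inequality implies that, with probability at least $1-e^{-L}$,

$$\frac\Psi s\le Y+\frac{s\tau}2\operatorname{Var}\xi+\frac L{s\tau}.\tag{S12}$$

For $s=\theta\gamma$, the right-hand side is $Z$.

Summing Eq. (S11) over the modes, and using $\Gamma_k\ge\gamma$ and $\sum_k\psi_k^2\le\Psi^2$, we obtain

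$$N=\sum_k\left[\frac{\psi_k}s+\frac{\psi_k(\psi_k+s)}{\Gamma_ks}\right]\le\frac\Psi s+\theta\,\frac\Psi s\left(\frac\Psi s+1\right).$$

Together with Eq. (S12), this gives $N\le N_+$. Finally, $p_0=\prod_k(1+n_k)^{-1}\ge e^{-N}$, which completes the proof of Eq. (11).

Suppose now that mode $k$ enters Eq. (8) with a weight $a_k\ge1$. The reading (S10) can only increase, trajectory by trajectory, so Eq. (11) remains valid, though more conservative. The coherence bound becomes $\eta_k\ge1-\delta(a_k\gamma/\Gamma_k)^2$.

## IV. Device estimates

### A. Fundamental mode

Ref. [1] gives $g_0=2\pi\times230$ Hz and a cavity linewidth of $2\pi\times500$ kHz. With 300 drive photons, the optical damping is $2\pi\times127$ Hz. This is 30% of $\Gamma$, and corresponds to $\eta\approx0.77$ for the red-detuned readout.

For the table, $V=0.39$, $\Gamma=2639\ {\rm s^{-1}}$, and the target variance is $9\times10^{-4}$. The lower bounds follow from requiring $F\ge1111$ in Eqs. (1), (4) and (5). The pointer entries solve

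$$\frac{0.78}{\Gamma\tau}+\frac1{2\delta(\Gamma\tau)^2}=9\times10^{-4},$$

which gives $\Gamma\tau\approx927$ for $\delta=10^{-2}$ and $\Gamma\tau\approx1296$ for $\delta=10^{-3}$.

For $\delta=10^{-2}$, the rms frequency offset is $\sigma=2\pi\times30$ Hz. With $\tau_p=30$ ms, the variance is at most $(0.78+0.63)/(\Gamma\tau)$, which gives $\tau\approx0.6$ s.

### B. Whole drum

This estimate is only an illustration, since the spectrum of the real device differs somewhat from that of an ideal membrane. The frequencies of the ideal membrane are proportional to the zeros $j$ of the Bessel functions. At 500 µK, with a fundamental at 15.1 MHz, $\hbar\omega/k_BT=0.603\,j$.

The 21 modes with $j<10$ hold 0.79 phonons in total. Weyl's law gives about 0.02 for the others. Hence $N\approx0.81$, $\sum_kV_k\approx0.94$ and $p_0\approx0.47$.

Take $\gamma=2\pi\times100$ Hz, $\tau=10$ s, $\delta=0.01$, $\theta=0.04$ and $L=\ln10^6$. By Eq. (9), the standard deviation of $Y$ is below 0.02, and Eq. (10) gives $Z=Y+0.055$. A reading $Y=0.81$ therefore yields $N_+=0.93$ and $p_0\ge0.39$.
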